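\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hcentering,vcentering,total={5.9in,8.2in}]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}

\title{A short construction of Engel CR submanifolds of $\mathbb{C}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fern\'andez, del Pino and Zhou proved that every oriented circle bundle over a closed, oriented $3$-manifold immerses in $\C^3$ with Engel complex tangencies, and that the trivial bundle embeds in this way. We give a short proof of their results. The family of convex curves that they obtain by $h$-principles and grafting is replaced by one explicit formula, and their zooming argument is replaced by the rescaling of a $2\times2$ block matrix.

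Combined with the Lutz--Martinet theorem, the same rescaling proves their conjecture that every bundle with even Euler class admits such an embedding.
\end{abstract}

\maketitle

\section{Introduction}

A plane field $\D$ on a $4$-manifold is an \emph{Engel structure} if $[\D,\D]$ has rank $3$ and $[\D,[\D,\D]]$ is the whole tangent bundle. Vogel \cite{Vogel} showed that all parallelisable $4$-manifolds carry one, and several $h$-principles for Engel structures are now known \cite{CPPP,CPP,PV}.

Complex geometry is a natural source of plane fields. Given an immersion $G$ of a $4$-manifold $N$ into an almost complex $6$-manifold $(X,J)$, its \emph{complex tangencies} are
\[
\D^G_J:=\{w\in TN \mid J\,dG(w)\in dG(TN)\},
\]
and $G$ is called \emph{co-real} if they have rank $2$ everywhere. A closed orientable $4$-manifold has a co-real embedding in $\C^3$ exactly when it is parallelisable \cite{Slapar}. Eliashberg asked whether the complex tangencies of a compact submanifold of $\C^3$ can be Engel. Fern\'andez, del Pino and Zhou \cite{FPZ} showed that they can, using thin circle bundles around totally real $3$-manifolds. The purpose of this note is to give a simpler proof of their theorems.

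\subsection{Statement of results}

Throughout, $M$ is a closed, oriented $3$-manifold and $p:N\to M$ is an oriented $\Sph^1$-bundle. A \emph{bundle immersion} $g:N\to TM$ sends each fibre $N_x$ to an immersed curve in $T_xM$. It is \emph{convex} if these curves have positive torsion (Definition~\ref{def:convex}). An immersion $\iota:M\to(X,J)$ is \emph{totally real} if its tangent spaces contain no complex line. The next three statements are Theorem~1.2, Theorem~1.4 and Corollary~1.5 of \cite{FPZ}.

\begin{theorem}\label{thm:A}
Let $g:N\to TM$ be a convex bundle immersion, and let $\iota:M\to(X,J)$ be a totally real immersion into an almost complex $6$-manifold. Then there is a co-real immersion $N\to(X,J)$ with Engel complex tangencies. It is an embedding if $g$ and $\iota$ are embeddings.
\end{theorem}

\begin{theorem}\label{thm:B}
Every oriented $\Sph^1$-bundle $N$ over $M$ has a co-real immersion in $\C^3$ with Engel complex tangencies. The trivial bundle has such an embedding.
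\end{theorem}

\begin{corollary}\label{cor:knots}
There are infinitely many pairwise non-isotopic embeddings $M\times\Sph^1\to\C^3$ whose complex tangencies are Engel and are all homotopic through Engel structures.
\end{corollary}

We keep the plan of \cite{FPZ}: construct a convex bundle immersion, then shrink it into a tubular neighbourhood of a totally real copy of $M$. Both steps are carried out differently.

The first step is the long one in \cite{FPZ}. It uses the Hirsch--Smale theorem, Saldanha's $h$-principle for convex curves \cite{Saldanha}, a relative grafting construction, Gromov's reparametrisation lemma and an induction over a cover of $M$. We use none of these. We write down the velocity of the curves as a product of rotation matrices applied to a constant vector; see \eqref{eq:V}. The curves close up because one Fourier coefficient vanishes, and they are convex because the last factor turns fast.

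For the second step, \cite{FPZ} zooms in at each point of $M$ and compares with a translation-invariant model. We observe instead that complex tangencies do not change when $J$ is multiplied by a constant. After such a multiplication, the pullbacks of $J$ under the fibrewise dilations of $TM$ have a smooth global limit, and the limiting plane field can be read off.

Beyond basic differential topology, our proof of Theorem~\ref{thm:A} quotes nothing. Our proof of Theorem~\ref{thm:B} quotes two classical facts, both also used in \cite{FPZ}: $M$ is parallelisable, and $M$ has a totally real embedding in $\C^3$.

Our second step does not need convexity. This gives the following additional result, conjectured in \cite{FPZ} after their Theorem~1.4. Its proof uses the Lutz--Martinet theorem, and nothing else in the note depends on it.

\begin{theorem}\label{thm:even}
If the Euler class of $N$ lies in $2H^2(M;\Z)$, then $N$ has a co-real embedding in $\C^3$ with Engel complex tangencies.
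\end{theorem}

\begin{remark}
Several ingredients have earlier sources. The derived prolongation and the maps $G_\lambda$ below come from \cite{FPZ}. Lemma~\ref{lem:engel} is a case of \cite[Proposition~7]{CPPP}, and its second part is Cartan's prolongation \cite{Montgomery}. Making a spherical curve convex by superposing fast small circles is the ``telephone wire'' idea of the theory of convex curves; see \cite{Little,Saldanha,CPPP}. What we add is a way to do this on a non-trivial bundle with mean exactly zero. Closed curves of non-vanishing torsion that wind around a torus are studied in \cite{Costa}. Taking limits of tensors under fibrewise dilations is a standard device (see e.g.\ \cite{BCL}), and our limit is the canonical almost tangent structure of $TM$ \cite{YI}.
\end{remark}

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and recalls when a prolongation is Engel. Section~\ref{sec:formula} constructs convex bundle immersions. Section~\ref{sec:rescale} contains the rescaling and the proof of Theorem~\ref{thm:A}; it is independent of Section~\ref{sec:formula}. The remaining statements are deduced in Section~\ref{sec:proofs}.

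\section{Preliminaries}\label{sec:prelim}

All manifolds and maps are smooth, and $\Sph^1=\R/2\pi\Z$. Since $\mathrm{Diff}^+(\Sph^1)$ retracts onto the rotations, we may regard $N$ as a principal $\Sph^1$-bundle. We write the action as $q\mapsto q\cdot t$. If $h$ is a map on $N$ that sends each fibre into a vector space, we set $\dot h(q):=\frac{d}{dt}\big|_{t=0}h(q\cdot t)$.

\subsection{Engel structures}

Let $u_1,u_2$ be a local frame of a plane field $\D$, and let $u_3=[u_1,u_2]$. Then $\D$ is Engel when $u_1,u_2,u_3$ are pointwise independent and, together with $[u_1,u_3]$ and $[u_2,u_3]$, span $TN$. This condition is open in the $C^2$-topology. As $N$ is compact, if $\D_\lambda$ is a smooth family of plane fields and $\D_0$ is Engel, then $\D_\lambda$ is Engel for all small $\lambda$.

\subsection{Derived prolongations}

\begin{definition}\label{def:convex}
A map $g:N\to TM$ with $g(q)\in T_{p(q)}M$ is a \emph{bundle immersion} if its velocity $V:=\dot g$ is nowhere zero, and a \emph{bundle embedding} if it is also injective. It is \emph{convex} if $\det(V,\dot V,\ddot V)>0$. The \emph{derived prolongation} of a bundle immersion is the plane field
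\[
\D^g_\der(q):=\{w\in T_qN\mid dp(w)\in\R\, V(q)\}.
\]
\end{definition}

These notions do not depend on the oriented parametrisation of the fibres. In \cite{FPZ}, convexity means that $u=V/|V|$ satisfies $\det(u,\dot u,\ddot u)>0$. This is the same condition, since $\det(u,\dot u,\ddot u)=|V|^{-3}\det(V,\dot V,\ddot V)$.

\begin{lemma}\label{lem:engel}
The plane field $\D^g_\der$ is Engel in each of the following cases:
\begin{enumerate}
\item[(i)] $g$ is convex;
\item[(ii)] there is a contact structure $\xi$ on $M$ such that $V(q),\dot V(q)$ is a basis of $\xi_{p(q)}$ for all $q\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a local trivialisation $O\times\Sph^1$ of $N$, view $V,\dot V,\ddot V$ as vector fields tangent to the slices $O\times\{t\}$. Then $\D^g_\der=\langle\partial_t,V\rangle$ and $[\partial_t,V]=\dot V$. In both cases the first bracket is therefore the rank $3$ distribution $\langle\partial_t,V,\dot V\rangle$. In case (i), $[\partial_t,\dot V]=\ddot V$ is transverse to it. In case (ii), $[V,\dot V]$ is transverse to it, by the contact condition on each slice.
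\end{proof}

\subsection{Totally real immersions}\label{ssec:tube}

Let $\iota:M\to(X,J)$ be a totally real immersion, with $\dim X=6$. Choose a Riemannian metric on $X$ and, for small $y\in T_xM$, put
\[
\varphi(y):=\exp_{\iota(x)}\big(J\,d\iota(y)\big).
\]
Along the zero section, $T(TM)=TM\oplus TM$ and $d\varphi(a,b)=d\iota(a)+J\,d\iota(b)$. This is an isomorphism because $\iota$ is totally real. Hence $\varphi$ is a local diffeomorphism on a small open disc bundle $U\subset TM$. If $\iota$ is an embedding, we shrink $U$ so that $\varphi$ is an embedding too. The formula for $d\varphi$ also shows that
\begin{equation}\label{eq:adapted}
(\varphi^*J)(a,0)=(0,a)\qquad\text{along the zero section.}
\end{equation}

\section{A formula for convex bundle immersions}\label{sec:formula}

In this section we give a direct proof of \cite[Proposition~3.1]{FPZ}:

\begin{proposition}\label{prop:convex}
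There is a convex bundle immersion $N\to TM$. If $N$ is trivial, there is a convex bundle embedding.
\end{proposition}

Closed oriented $3$-manifolds are parallelisable \cite[Theorem~4.2.1]{Geiges}. We fix an oriented trivialisation $TM=M\times\R^3$, so that we are looking for a map $g:N\to\R^3$.

\subsection{Rotating frames}

Let $\rho(s)\in\SO(3)$ be the rotation by the angle $s$ about $e_3$.

\begin{lemma}\label{lem:frames}
For each integer $k\geq1$ there is a map $A_k:N\to\SO(3)$ such that
\[
A_k(q\cdot t)=A_k(q)\,\rho(2kt).
\]
\end{lemma}

\begin{proof}
The functions $z:N\to\C$ with $z(q\cdot t)=e^{it}z(q)$ are the sections of a complex line bundle over $M$. Since $\dim M<4$, two generic sections $z_1,z_2$ have no common zero. Consider
\[
\frac{1}{\sqrt{|z_1|^{2k}+|z_2|^{2k}}}
\begin{pmatrix} z_1^k&-\bar z_2^{\,k}\\ z_2^k&\bar z_1^{\,k}\end{pmatrix}:N\longrightarrow\SU(2).
\]
Replacing $q$ by $q\cdot t$ multiplies this matrix on the right by $\operatorname{diag}(e^{ikt},e^{-ikt})$. Let $A_k$ be its image under the double cover $\SU(2)\to\SO(3)$, normalised to send $\operatorname{diag}(e^{is},e^{-is})$ to $\rho(2s)$.
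\end{proof}

\subsection{Proof of Proposition~\ref{prop:convex}}

Let $B\in\SO(3)$ be the cyclic permutation $e_1\mapsto e_2\mapsto e_3\mapsto e_1$, and let $v=e_1+e_3$. For an integer $n\geq4$, define $V:N\to\R^3$ by
\begin{equation}\label{eq:V}
V:=F A_n\,v,\qquad\text{where } F:=A_1BA_2^{-1}.
\end{equation}

\smallskip
\noindent\emph{Step I: $V$ has mean zero on each fibre.} We have
\[
V(q\cdot t)=A_1(q)\,\rho(2t)\,B\,\rho(-4t)\,A_2(q)^{-1}A_n(q)\,\rho(2nt)\,v.
\]
Write $\rho(s)=e^{-is}P_{-1}+P_0+e^{is}P_1$ with constant complex matrices $P_j$; here $P_0$ is the orthogonal projection onto $\R e_3$. Expanding the three rotations gives terms with frequencies $2(a-2b+nc)$, where $a,b,c\in\{-1,0,1\}$. Since $n\geq4$, the frequency vanishes only for $a=b=c=0$. That term contains the factor $P_0BP_0$, which is zero because $Be_3\perp e_3$.

It follows that $V$ is the velocity of
\[
g(q):=\frac1{2\pi}\int_0^{2\pi}t\,V(q\cdot t)\,dt.
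\]
Indeed, integration by parts gives $\dot g(q)=V(q)-\frac1{2\pi}\int_0^{2\pi}V(q\cdot t)\,dt=V(q)$.

\smallskip
\noindent\emph{Step II: $g$ is convex for large $n$.} Let $\Omega=\rho'(0)$, so that $\dot A_n=2nA_n\Omega$. The map $F$ does not depend on $n$, and $A_n$ is orthogonal. The Leibniz rule therefore gives, uniformly on $N$,
\[
V=FA_nv,\qquad \frac{\dot V}{2n}=FA_n\Omega v+O(1/n),\qquad \frac{\ddot V}{(2n)^2}=FA_n\Omega^2v+O(1/n).
\]
Since $FA_n\in\SO(3)$, $\Omega v=e_2$ and $\Omega^2v=-e_1$, we get
\[
\frac{\det(V,\dot V,\ddot V)}{(2n)^3}=\det(e_1+e_3,\,e_2,\,-e_1)+O(1/n)=1+O(1/n).
\]
This is positive for large $n$, which proves the first claim.

\smallskip
\noindent\emph{Step III: the trivial bundle.} On $M\times\Sph^1$ take $g(x,t)=\gamma(t)$, where
\[
\gamma(t):=\big(h(t),\,-\sin 3t\big)\in\C\times\R,\qquad h(t):=\sqrt5\,e^{it}+e^{-2it}.
\]
The curve $h$ is injective, because $|e^{-2it}-e^{-2is}|\leq2|e^{it}-e^{is}|$ and $2<\sqrt5$. The planar determinants are
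\begin{gather*}
\det(h',h'')=-3+2\sqrt5\cos3t,\qquad \det(h',h''')=-6\sqrt5\sin3t,\\
\det(h'',h''')=-27-4\sqrt5\cos3t.
\end{gather*}
Expanding along the last coordinate gives $\det(\gamma',\gamma'',\gamma''')=6\sqrt5\,(9+2\cos^23t)>0$. So $g$ is a convex bundle embedding.\qed

\section{Rescaling: proof of Theorem~\ref{thm:A}}\label{sec:rescale}

Let $g:N\to TM$ be any bundle immersion, and let $\iota$ and $\varphi:U\to X$ be as in Section~\ref{ssec:tube}. Denote by $\delta_\lambda$ the fibrewise multiplication by $\lambda$ on $TM$. For small $\lambda>0$, the map
\[
G_\lambda:=\varphi\circ\delta_\lambda\circ g:N\longrightarrow X
\]
is an immersion. It is an embedding if $g$ and $\iota$ are embeddings.

\begin{proposition}\label{prop:limit}
For small $\lambda>0$ the immersion $G_\lambda$ is co-real. The plane fields $\D_\lambda:=\D^{G_\lambda}_J$ extend to a smooth family at $\lambda=0$, with $\D_0=\D^g_\der$.
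\end{proposition}

\begin{proof}
For small $\lambda>0$, the endomorphism field
\[
K_\lambda:=\lambda\cdot\delta_\lambda^*\varphi^*J
\]
is defined on a fixed neighbourhood of $g(N)$ in $TM$. Let $\nu=g^*T(TM)/dg(TN)$ be the normal bundle of $g$, which has rank $2$, and consider the bundle map
\[
\Phi_\lambda:TN\to\nu,\qquad w\mapsto[K_\lambda\,dg(w)].
\]
The factor $\lambda$ does not affect the kernel, so $\ker\Phi_\lambda=\D^{G_\lambda}_J$.

Take coordinates $(x,y)$ on $TM$ induced by a chart of $M$, and write $\varphi^*J$ in $3\times3$ blocks $J_{ij}$. Since $d\delta_\lambda=\operatorname{diag}(I,\lambda I)$,
\[
K_\lambda(x,y)=\begin{pmatrix}\lambda J_{11}&\lambda^2J_{12}\\ J_{21}&\lambda J_{22}\end{pmatrix}(x,\lambda y).
\]
Thus $K_\lambda$, and with it $\Phi_\lambda$, extends smoothly to $\lambda=0$. By \eqref{eq:adapted} we have $J_{21}(x,0)=I$, so $K_0(a,b)=(0,a)$. Hence
\[
K_0\,dg(w)=(0,dp(w)).
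\]
The map $g$ covers the identity of $M$, so the only vertical vectors in $dg(TN)$ are the multiples of $(0,V)$. Therefore $\Phi_0(w)=0$ if and only if $dp(w)\in\R V$. That is, $\ker\Phi_0=\D^g_\der$.

In particular $\Phi_0$ has rank $2$, so it is surjective. By compactness of $N$, the maps $\Phi_\lambda$ are surjective for all small $\lambda\geq0$. Their kernels then form a smooth family of plane fields.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $g$ is convex, then $\D_0=\D^g_\der$ is Engel by Lemma~\ref{lem:engel}(i). By Proposition~\ref{prop:limit} and openness of the Engel condition, $G_\lambda$ has the required properties for every small $\lambda>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}, Corollary~\ref{cor:knots} and Theorem~\ref{thm:even}}\label{sec:proofs}

The manifold $M$ embeds in $\R^6=\C^3$ by Whitney's theorem. As in \cite{FPZ}, we use the following result.

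\begin{theorem}[Gromov \cite{Gromov}, Forstneri\v{c} \cite{Forstneric}]\label{thm:GF}
Each embedding of a closed oriented $3$-manifold in $\C^3$ is isotopic to a totally real embedding.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Theorem~\ref{thm:A} to the map $g$ of Proposition~\ref{prop:convex} and a totally real embedding $\iota:M\to\C^3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:knots}]
A closed connected oriented $3$-manifold has infinitely many isotopy classes of embeddings in $\R^6$: by the Classification Theorem of \cite{Skopenkov}, those with zero Whitney invariant are in bijection with $\Z$. Applying this to a component of $M$ and using Theorem~\ref{thm:GF}, we obtain pairwise non-isotopic totally real embeddings $\iota_k:M\to\C^3$, $k\in\Z$.

Fix a convex bundle embedding $g$ of $M\times\Sph^1$. Let $G^k$ be the embedding $G_\lambda$ built from $g$ and $\iota_k$, with $\lambda$ small depending on $k$. Letting $\lambda$ decrease to $0$ gives an isotopy from $G^k|_{M\times\{0\}}$ to $\iota_k$, so the $G^k$ are pairwise non-isotopic. By Proposition~\ref{prop:limit}, it also gives an Engel homotopy from the complex tangencies of $G^k$ to $\D^g_\der$, which does not depend on $k$.
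\end{proof}

For the last statement we need one more classical result.

\begin{theorem}[Lutz, Martinet; see {\cite[Theorem~4.3.1]{Geiges}}]\label{thm:LM}
Each cooriented plane field on a closed oriented $3$-manifold is homotopic to a contact structure.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Write $e(N)=2e(N')$ for a principal $\Sph^1$-bundle $N'$ over $M$, and let $A_1:N'\to\SO(3)$ be given by Lemma~\ref{lem:frames}. The oriented plane $\langle A_1e_1,A_1e_2\rangle$ is constant along the fibres of $N'$, so it defines a plane field on $M$. The map $A_1e_1$ is a fibrewise double cover from $N'$ to the unit circle bundle of this plane field, whose Euler class is therefore $e(N)$.

By Theorem~\ref{thm:LM} there is an oriented contact structure $\xi$ with Euler class $e(N)$. Identify $N$ with the unit circle bundle of $\xi$, and let $g:N\to TM$ be the inclusion. Then $V$ and $\dot V$ form an orthonormal basis of $\xi$, so $\D^g_\der$ is Engel by Lemma~\ref{lem:engel}(ii). Take $\iota:M\to\C^3$ to be a totally real embedding. By Proposition~\ref{prop:limit}, for small $\lambda>0$ the embedding $G_\lambda$ is co-real and its complex tangencies are Engel.
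\end{proof}

\begin{remark}
In the last proof the fibres of $g$ are planar circles, and $\D^g_\der$ is the Cartan prolongation of $\xi$ up to a quarter turn of the fibres. So the Cartan prolongation of an oriented contact structure on $M$ is a $C^\infty$-limit of complex tangencies of embeddings in $\C^3$. We do not settle whether it can be realised exactly, nor whether every bundle with even Euler class has a \emph{convex} bundle embedding. Both questions are raised in \cite{FPZ}.
\end{remark}

\begin{thebibliography}{CPPP17}

\bibitem[BCL19]{BCL}
M.~Bailey, G.~R. Cavalcanti and J.~van der Leer Dur\'an, \emph{A neighbourhood theorem for submanifolds in generalized complex geometry}, arXiv:1906.12069.

\bibitem[CPP20]{CPP}
R.~Casals, \'A.~del Pino and F.~Presas, \emph{Loose Engel structures}, Compos. Math. \textbf{156} (2020), 412--434.

\bibitem[CPPP17]{CPPP}
R.~Casals, J.~L. P\'erez, \'A.~del Pino and F.~Presas, \emph{Existence $h$-principle for Engel structures}, Invent. Math. \textbf{210} (2017), 417--451.

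\bibitem[Cos90]{Costa}
S.~I.~R. Costa, \emph{On closed twisted curves}, Proc. Amer. Math. Soc. \textbf{109} (1990), 205--214.

\bibitem[FPZ25]{FPZ}
E.~Fern\'andez, \'A.~del Pino and W.~Zhou, \emph{Engel CR submanifolds of $\C^3$}, arXiv:2509.11488.

\bibitem[For86]{Forstneric}
F.~Forstneri\v{c}, \emph{On totally real embeddings into $\C^n$}, Exposition. Math. \textbf{4} (1986), 243--255.

\bibitem[Gei08]{Geiges}
H.~Geiges, \emph{An Introduction to Contact Topology}, Cambridge Stud. Adv. Math. 109, Cambridge University Press, 2008.

\bibitem[Gro86]{Gromov}
M.~Gromov, \emph{Partial Differential Relations}, Ergeb. Math. Grenzgeb. (3) 9, Springer, 1986.

\bibitem[Lit70]{Little}
J.~A. Little, \emph{Nondegenerate homotopies of curves on the unit $2$-sphere}, J. Differential Geom. \textbf{4} (1970), 339--348.

\bibitem[Mon99]{Montgomery}
R.~Montgomery, \emph{Engel deformations and contact structures}, Northern California Symplectic Geometry Seminar, Amer. Math. Soc. Transl. Ser. 2 \textbf{196} (1999), 103--117.

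\bibitem[PV20]{PV}
\'A.~del Pino and T.~Vogel, \emph{The Engel--Lutz twist and overtwisted Engel structures}, Geom. Topol. \textbf{24} (2020), 2471--2546.

\bibitem[Sal15]{Saldanha}
N.~C. Saldanha, \emph{The homotopy type of spaces of locally convex curves in the sphere}, Geom. Topol. \textbf{19} (2015), 1155--1203.

\bibitem[Sko08]{Skopenkov}
A.~Skopenkov, \emph{A classification of smooth embeddings of $3$-manifolds in $6$-space}, Math. Z. \textbf{260} (2008), 647--672.

\bibitem[Sla15]{Slapar}
M.~Slapar, \emph{CR regular embeddings and immersions of compact orientable $4$-manifolds into $\C^3$}, Internat. J. Math. \textbf{26} (2015); arXiv:1501.07300.

\bibitem[Vog09]{Vogel}
T.~Vogel, \emph{Existence of Engel structures}, Ann. of Math. (2) \textbf{169} (2009), 79--137.

\bibitem[YI73]{YI}
K.~Yano and S.~Ishihara, \emph{Tangent and Cotangent Bundles}, Marcel Dekker, 1973.

\end{thebibliography}

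\end{document}
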